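\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\renewcommand\thesubsection{\arabic{subsection}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rmks}{Remarks}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\id}{\mathrm{id}}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\IC}{\mathbf{IC}}

\begin{document}
\title{A short proof of Braden's hyperbolic localization theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braden showed that the two hyperbolic localization functors attached to a
$G_m$-action on a normal variety agree on weakly equivariant complexes, and
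deduced that they take the intersection cohomology complex to a sum of shifted
intersection cohomology complexes. We derive both theorems from one vanishing
lemma, proved by rescaling the positive and the negative weight coordinates of
a representation separately. No compactification is constructed, and the
contraction principle comes out as a special case instead of being an input.
\end{abstract}

\maketitle

\subsection{Introduction}
Fix an algebraically closed field $k$, a normal variety $X$ over $k$, and an
action $\mu\colon T\times X\to X$ of $T=G_m$. Write $F=X^T$. A connected
component of $F$ attracts those points $x$ for which $\lim_{t\to0}t\cdot x$
lies in it. We denote by $X^+$ the disjoint union of these attracting sets, and
by $X^-$ its analogue for $t\to\infty$. The inclusions and the limits give maps
\[
f^\pm\colon F\to X^\pm,\qquad g^\pm\colon X^\pm\to X,\qquad
\pi^\pm\colon X^\pm\to F.
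\]

Our sheaves are those of \cite{Br}. For $k=\C$, the category $\cD(X)$ consists
of constructible complexes in the classical topology, and the coefficients form
a commutative ring $R$ of finite global dimension. For other $k$ it is the
\'etale derived category, where $R$ is a torsion ring prime to the
characteristic or one of $\Z_l$, $\Q_l$, $\ol{\Q}_l$. All functors are derived.
The two \emph{hyperbolic localizations} of $S\in\cD(X)$ are the complexes
\[
S^{!*}=(f^+)^!(g^+)^*S,\qquad S^{*!}=(f^-)^*(g^-)^!S
\]
on $F$. One says that $S$ is \emph{weakly equivariant} when there is a local
system $L$ on $T$ with $\mu^*S\simeq L\boxtimes S$, and
\emph{$T$-constructible} when it is constructible for some stratification
with invariant strata.

We give a new proof of the two theorems of \cite{Br}, under their original
hypotheses. The first compares the two functors.

\begin{thm}[Braden]\label{iso}
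The hyperbolic localizations are related by a natural morphism
$\iota_S\colon S^{*!}\to S^{!*}$. It is invertible for all weakly equivariant
$S$. When $k=\C$ and $R$ is an algebraically closed field, it is invertible for
all $T$-constructible $S$.
\end{thm}

For the second, suppose either that $k=\C$ and $R=\Q$, or that $k=\ol{\F}_q$,
$R=\ol{\Q}_l$, and $X$ is defined over $\F_q$. Let $\IC(X)$ be the intersection
cohomology complex.

\begin{thm}[Braden]\label{main}
One can find irreducible closed subvarieties $Y_1,\dots,Y_n$ of $F$, local
systems $\cL_j$ on smooth dense open subsets of the $Y_j$, and integers $d_j$
such that
\[
\IC(X)^{!*}\simeq\bigoplus_{j=1}^n\IC(Y_j,\cL_j)[d_j].
\]
\end{thm}

Theorem \ref{iso} has a topological prototype in work of Goresky and MacPherson
\cite{GM}, and an analogue in $p$-adic analytic geometry due to Fargues and
Scholze \cite[IV.6]{FS}. We know of two algebraic methods of proof. Both rely on
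the contraction principle, which identifies $(\pi^-)_*$ with $(f^-)^*$ on
suitably equivariant complexes. Braden extends that principle to certain open
subsets of projective bundles, by showing that a graph closure is proper
\cite[Lemma 6]{Br}. He then partially compactifies a representation of $T$ and
applies the extended principle to each term of a triangle. Richarz \cite{Ri}
follows this method over a general base. Drinfeld and Gaitsgory \cite{DG}
instead restate the theorem as an adjunction. They build its unit from a
specialization map and a degeneration of the graph of the action, and then
verify the adjunction identities. Descombes \cite{Des} adapts their method to
stacks.

Here is the idea of the present proof. As in \cite{Br}, the essential case is
that of a representation $X$ and a complex $S$ vanishing on $X^+$. We factor
the action of $t^{-1}$ as $c_ta_t^{-1}$, where $a_t$ moves only the coordinates
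of positive weight and $c_t$ only those of negative weight. Both maps extend to
$t=0$, and therefore so does the functor $(a_t)_!c_t^*$. At $t=0$ this functor
kills $S$, while on complexes supported on $X^-$ it is just a pullback for
every $t$. Applying it to the counit $(g^-)_*(g^-)^!S\to S$ produces a homotopy
from the identity of $S^{*!}$ to zero. This one argument, given in
\S\ref{key}, takes the place of both Braden's contraction lemma and his
compactification. It also leaves no specialization map to construct and no
adjunction identities to check.

\begin{rmks}
(1) Several ingredients are borrowed. The reduction to the essential case, the
passage to $T$-constructible complexes, and the use of weights are Braden's.
The pair $(c_t,a_t)$ is the degeneration of \cite{DG}, written in coordinates
for a representation. The closing step, in which an endomorphism is invertible
for $t\ne0$ and zero for $t=0$, also ends the proof of \cite[Lemma 6]{Br},
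which Braden modeled on an argument of Springer \cite{Sp}. Our contribution is
the direct proof of Lemma \ref{vanishing}.

(2) Besides adjunction, base change and duality, we quote three general
results: Sumihiro's theorem, the theory of weights, and the K\"unneth formula.
Each is stated where it is needed, and each is used in \cite{Br} as well.

(3) Scholze \cite[\S2]{Sc} mentions work in progress by Heyer and Mann on
hyperbolic localization in general six-functor formalisms. We have not seen
that work.
\end{rmks}

\subsection{Reduction to affine charts}\label{reduction}
By a theorem of Sumihiro \cite[Corollary 2]{Su}, a normal $T$-variety is
covered by invariant affine open sets $U$. Normality plays no further part.
Homogeneous generators of the coordinate ring embed such a $U$ as a closed
invariant subvariety of a representation
\[
V=V_+\oplus V_-\oplus V_0,
\]
where the summands have positive, negative and zero weights. Thus
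$U^\pm=U\cap(V_\pm\oplus V_0)$ is closed in $U$, and $U^+\cap U^-=U\cap F$.
A point with a limit in $U$ lies in $U$, so $U^\pm=(\pi^\pm)^{-1}(U\cap F)$.
These sets are the open charts of the variety $X^\pm$. In particular, both
hyperbolic localizations can be computed over $U\cap F$ by replacing $X$ with
$U$.

To define $\iota_S$, let $p^\pm$ be the projections of $P=X^+\times_XX^-$ to
$X^\pm$. Adjunction and base change give the usual exchange morphism
\begin{align*}
(p^-)^*(g^-)^!S&\to(p^-)^*(g^-)^!(g^+)_*(g^+)^*S\\
&\simeq(p^-)^*(p^-)_*(p^+)^!(g^+)^*S\to(p^+)^!(g^+)^*S.
\end{align*}
Now $F$ is open in $P$, since it is the union of the open sets
$U^+\times_UU^-$. We let $\iota_S$ be the restriction of the exchange morphism
to $F$. The exchange morphism is compatible with passing to the open subsets
$U$, $U^+$, $U^-$, so it suffices to prove Theorem \ref{iso} for affine $X$.
In that case $P=F$, the maps $p^\pm=f^\pm$ are closed embeddings, and the last
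arrow above is invertible; we recover the morphism of \cite{Br}.

\subsection{A vanishing lemma}\label{statement}
In this section $X$ is an affine $T$-variety, and
\[
\rho\colon\cD(X^-)\to\cD(F)
\quad\text{denotes either $(f^-)^*$ or $(\pi^-)_*$.}
\]
For both choices $\rho\,(f^-)_*\simeq\id$.

\begin{lemma}\label{vanishing}
If $S\in\cD(X)$ is weakly equivariant and $S|_{X^+}=0$, then
$\rho\,(g^-)^!S=0$.
\end{lemma}

We prove this in \S\ref{key}. Both theorems use it in the following form.

\begin{prop}\label{compare}
For every weakly equivariant $S\in\cD(X)$, the morphism
\begin{equation}\label{comparison}
\rho\,(g^-)^!S\to\rho\,(g^-)^!(g^+)_*(g^+)^*S
\simeq\rho\,(f^-)_*S^{!*}\simeq S^{!*}
\end{equation}
given by adjunction and base change is an isomorphism.
\end{prop}

\begin{proof}
Write $j\colon X\setminus X^+\to X$ for the open embedding. Its image is
invariant, so $j_!j^*S$ is weakly equivariant. By Lemma \ref{vanishing}, the
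functor $\rho\,(g^-)^!$ kills the first term of the triangle
\[
j_!j^*S\to S\to(g^+)_*(g^+)^*S\xrightarrow{[1]}.\qedhere
\]
\end{proof}

The contraction principle is the case $X=X^-$, $\rho=(\pi^-)_*$.

\subsection{Proof of Theorem \ref{iso}}
For affine $X$ and $\rho=(f^-)^*$, the morphism \eqref{comparison} is
$\iota_S$. With \S\ref{reduction}, this settles the weakly equivariant case.

Now let $k=\C$ and let $R$ be an algebraically closed field. The complexes for
which $\iota$ is invertible form a triangulated subcategory. Every
$T$-constructible complex is built by shifts and cones from sheaves $u_!E$,
where $u\colon Y\to X$ is a connected invariant stratum and $E$ is an
irreducible local system on $Y$. The local system $\mu^*E$ is a representation
of $\pi_1(T)\times\pi_1(Y)$ whose restriction to $\pi_1(Y)$ is $E$. By Schur's
lemma $\pi_1(T)$ acts by scalars, so $\mu^*E\simeq L\boxtimes E$ with $L$ of
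rank one. Hence $u_!E$ is weakly equivariant, and the first case applies.
\qed

\subsection{Proof of Theorem \ref{main}}
For $k=\C$, write $\cD_m$ for the bounded derived category of mixed Hodge
modules. For $k=\ol{\F}_q$, enlarge $\F_q$ until the action and a finite
invariant affine cover are defined over it, and write $\cD_m$ for the category
of mixed $\ol{\Q}_l$-complexes on the models over $\F_q$. We quote the
following from \cite[5.1, 5.3, 5.4]{BBD} and \cite[\S4]{Sa}.

\begin{enumerate}
\item[(a)] The functors $h^*,h_*,h^!,h_!$ and Verdier duality $\D$ exist on
$\cD_m$, with the usual adjunctions and base change. They are compatible with
the forgetful functor $r\colon\cD_m\to\cD$, which reflects isomorphisms.
\item[(b)] Having weights $\ge w$ is a Zariski local condition, preserved by
$h_*$ and $h^!$. An object $M$ is pure of weight $w$ if and only if $M$ has
weights $\ge w$ and $\D M$ has weights $\ge-w$.
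\item[(c)] For irreducible $X$, the complex $\IC(X)$ is the image under $r$ of
a pure object. The image of any pure object is a finite direct sum of
complexes $\IC(Y,\cL)[d]$.
\end{enumerate}

Let $M\in\cD_m(X)$ be pure of weight $w$, with $S=r(M)$ weakly equivariant. We
claim that $M^{!*}$ is pure of weight $w$; this is \cite[Theorem 8]{Br}. The
claim is local on $F$, so we may take $X$ affine. By (a), Proposition
\ref{compare} holds for $M$, and its two cases give
\[
M^{*!}\simeq M^{!*}\simeq(\pi^-)_*(g^-)^!M.
\]
So $M^{!*}$ has weights $\ge w$, by (b). Since $\mu$ is smooth, dualizing
$\mu^*S\simeq L\boxtimes S$ gives $\mu^*\D S\simeq L^\vee\boxtimes\D S$. We can
therefore apply the bound just obtained to $\D M$ and the inverse action of
$T$. It says that
\[
(f^-)^!(g^-)^*\D M\simeq\D(M^{*!})\simeq\D(M^{!*})
\]
has weights $\ge-w$, and the claim follows.

Finally, treating components separately, assume $X$ irreducible. The action and
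the projection are smooth maps $T\times X\to X$ of relative dimension one, so
they pull $\IC(X)$ back to the same shift of $\IC(T\times X)$. Thus $\IC(X)$ is
weakly equivariant, and the theorem follows from the claim and (c).
\qed

\subsection{Proof of Lemma \ref{vanishing}}\label{key}
Embed $X$ in a representation $V$ as in \S\ref{reduction}. Extending $S$ by
zero preserves the hypotheses, and by base change it extends
$\rho\,(g^-)^!S$ by zero. So we may assume $X=V$. Write its points as
$(x,y,z)\in V_+\oplus V_-\oplus V_0$; then $X^+=\{y=0\}$ and $X^-=\{x=0\}$.
Abbreviate $f^-,g^-,\pi^-$ to $f,g,\pi$, and put
\[
A=g^!S,\qquad B=\rho A.
\]
Our goal is $B=0$.

A tilde will denote the constant family over $\A^1$, so that
$\wt h=\id_{\A^1}\times h$ for a map $h$ and $\wt M=R_{\A^1}\boxtimes M$ for a
complex $M$. Accordingly, $\wt\rho$ is $\wt f^*$ or $\wt\pi_*$. For a
constructible sheaf $N$ on $\A^1$, the K\"unneth formula states that
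\begin{equation}\label{kunneth}
\wt h_*(N\boxtimes M)\simeq N\boxtimes h_*M,\qquad
\wt h^!(N\boxtimes M)\simeq N\boxtimes h^!M;
\end{equation}
see \cite[1.9 and Appendix]{De} and \cite[4.2.7]{BBD}, or \cite[\S2.9]{Ac} for
the classical topology. The analogue for $h^*$ is immediate.

The expressions $t\cdot x$ and $t^{-1}\cdot y$ are polynomial in $t$ and vanish
at $t=0$. Hence we have two self-maps of $\A^1\times V$,
\[
a(t,x,y,z)=(t,\;t\cdot x,\;y,\;z),\qquad
c(t,x,y,z)=(t,\;x,\;t^{-1}\cdot y,\;z).
\]
Set $\Phi=a_!c^*$. Over $T\subset\A^1$ both maps are invertible, and $\Phi$ is
pullback by the automorphism $ca^{-1}\colon(t,v)\mapsto(t,t^{-1}\cdot v)$. We
will apply $\Phi$ to the counit
\[
\epsilon\colon\wt g_*\wt A\simeq\wt g_*\wt g^!\wt S\to\wt S.
\]

Consider the target first. Over $T$, weak equivariance identifies $\Phi\wt S$
with $L'\boxtimes S$, where $L'$ is the pullback of $L$ by $t\mapsto t^{-1}$.
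Over $0$, the map $c$ lands in $X^+$, where $S$ vanishes. So $c^*\wt S$ is zero
over $0$, and by base change for $a_!$ the same is true of $\Phi\wt S$. Thus
\[
\Phi\wt S\simeq N\boxtimes S,
\]
where $N$ is the extension of $L'$ by zero to $\A^1$.

Now consider the source. Since $c$ does not change $x$, the preimage of
$\A^1\times X^-$ under $c$ is $\A^1\times X^-$. Let $c_-$ be the induced
self-map of this subvariety. Base change and the equality $a\wt g=\wt g$ give
\[
\Phi\,\wt g_*\wt A\simeq a_!\,\wt g_*c_-^*\wt A\simeq\wt g_*c_-^*\wt A.
\]

By these two computations and \eqref{kunneth}, $\gamma=\wt g^!\Phi(\epsilon)$
is a morphism
\[
\gamma\colon c_-^*\wt A\to N\boxtimes A.
\]
It is invertible over $T$. Indeed, $\wt g^!(\epsilon)$ is invertible, and over
$T$ the functor $\Phi$ is pullback by an automorphism preserving $T\times X^-$.

There is also a morphism $\wt\rho\wt A\to\wt\rho\,c_-^*\wt A$ which is
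invertible over $T$. If $\rho=f^*$, it is the isomorphism given by
$c_-\wt f=\wt f$. If $\rho=\pi_*$, apply $\wt\pi_*$ to the unit
$\wt A\to(c_-)_*c_-^*\wt A$ and use $\wt\pi c_-=\wt\pi$; this unit is
invertible over $T$ because $c_-$ is. Composing with $\wt\rho(\gamma)$ and
using \eqref{kunneth} again, we obtain a morphism
\[
\delta\colon\wt B\to N\boxtimes B
\]
on $\A^1\times F$ which is invertible over $T$.

The target of $\delta$ is extended by zero from $T\times F$. By adjunction, the
inverse of $\delta$ over $T$ therefore extends to a morphism
$\delta'\colon N\boxtimes B\to\wt B$. The endomorphism $\delta'\delta$ of
$\wt B$ is the identity at $t=1$ and zero at $t=0$. For a geometric point $z$
of $F$ and $n\in\Z$, it induces an endomorphism of the constant sheaf with
stalk $H^n(B_z)$ on $\A^1\times z$. As the line is connected, this endomorphism
is the same on every stalk. So the identity of $H^n(B_z)$ is zero for all $z$
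and $n$, and $B=0$.
\qed

\end{document}
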